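\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\title[Differential transcendence at the crest]
{Differential transcendence at the crest of the highest water wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{76B15 (Primary), 34M15, 12H05 (Secondary)}
\keywords{Wave of extreme form; Stokes corner; Differential transcendence;
Generalized power series; Rational rank.}

\begin{document}
\begin{abstract}
Consider a steady irrotational gravity flow whose free surface has a corner
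of $120^\circ$. We prove that, unless it is the self-similar flow found by
Stokes, its profile satisfies no algebraic differential equation, even if the
coefficients may be arbitrary convergent Puiseux series at the corner. In
particular the wave of greatest height, periodic or solitary and on water of
any depth, has no closed form. The result is local, and needs neither symmetry
nor the linear independence hypothesis of Amick and Fraenkel. We reduce it to
the study of one power series, whose coefficients are shown to have too many
poles by a $p$-adic argument.
\end{abstract}
\maketitle

\section{Introduction}

The best known singular solution of the water wave problem is the wave of
greatest height. Stokes \cite{Stokes} predicted in 1880 that its crest is a
corner of $120^\circ$, modelled on an explicit flow bounded by two half-lines.
Its existence was proved by Toland \cite{Toland} and by Amick and Toland
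\cite{AT1,AT2}, and the prediction was confirmed by Amick, Fraenkel and Toland
\cite{AFT} and by Plotnikov \cite{Plotnikov}. The survey \cite{Survey} gives
an account of the subject.

No formula for this wave is known, although accurate approximations have been
given from Michell \cite{Michell} to Rainey and Longuet-Higgins \cite{RLH}. In
contrast, Gerstner's rotational waves and Crapper's capillary waves
\cite{Crapper} are elementary, limiting waves included. Whether the highest
wave has a closed form is a traditional question rather than a formal
conjecture. We give it the usual meaning. A function is \emph{differentially
algebraic} if it satisfies a non-trivial polynomial differential equation.
This class contains the elementary, elliptic, hypergeometric and Painlev\'e
functions, and is closed under algebraic operations, integration, composition
and inversion. The question is whether it contains the profile of the wave.

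The closest results concern the expansion at the crest. Grant \cite{Grant}
discovered that the correction to the flow of Stokes involves transcendental
exponents, given by the positive roots $\beta_1<\beta_2<\cdots$ of
\begin{equation}\label{eq:grant}
\tan(\pi\beta/2)=\sqrt3\,(1+\beta),
\end{equation}
and Norman \cite{Norman} carried the formal computation further. Amick and
Fraenkel \cite{AF} proved a complete asymptotic expansion under the hypothesis
that $1,\beta_1,\beta_2,\ldots$ are linearly independent over $\Q$. Their work
and McLeod's \cite{McLeod} show that $\beta_1$ does occur, so that the crest is
not an algebraic branch point. This does not exclude a differential equation,
since $x^{\beta}$ satisfies one for every $\beta$. Moreover, Karabut
\cite{Karabut} showed that some gravity flows given by series of a similar kind
are governed by finite systems of ordinary differential equations.

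Our main result, Theorem~\ref{th:main}, states that the flow of Stokes is the
only gravity flow with such a corner whose profile satisfies an algebraic
differential equation. The coefficients of the equation may be any convergent
Puiseux series at the corner, and nothing is assumed about the flow away from
it. This answers the question above in the negative, for all depths
(Corollaries~\ref{co:wave} and~\ref{co:param}).

The proof has two parts. First, the exponents of a series which solves an
algebraic differential equation have finite rational rank. This principle goes
back to Ostrowski \cite{Ostrowski} and to Grigoriev and Singer \cite{GS}; the
rank is bounded in terms of the order by van der Hoeven \cite{vdH} and by Cano
and Fortuny Ayuso \cite{CF}. In our situation it implies that the exponents
generate a polyhedral cone. Keeping only the terms on one of its edges, we
obtain a universal power series $\Phi$, which would also be differentially
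algebraic. Second, Theorem~\ref{th:Phi} says that $\Phi$ is not differentially
algebraic. Its coefficients are rational functions of the exponent, and we
locate some of their poles $p$-adically. The use of such poles as a test of
solvability is due to Guttmann and Enting \cite{GE}; we combine it with a
recurrence of Hurwitz \cite{Hurwitz}.

We do not decide the hypothesis of Amick and Fraenkel, nor their related
question of whether logarithms occur in the expansion (see
\cite{Lushnikov}). Our argument allows for logarithms, which disappear on an
edge of the cone.

Section~\ref{sec:notation} fixes the setting and studies the exponents. In
Section~\ref{sec:main} we state the results and deduce Theorem~\ref{th:main}
from Theorem~\ref{th:Phi} and from the existence of an expansion. These two
facts are proved in Sections~\ref{sec:Phi} and~\ref{sec:expansion}.
Section~\ref{sec:examples} contains examples.

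\section{Notation and a Lemma on the Exponents}\label{sec:notation}

We describe a flow by the position $z=x+iy$ as a function of the complex
potential $w$. The fluid corresponds to $\im w<0$, the free surface to real
$w$, and $g>0$ is the acceleration of gravity.

\begin{definition}
A \emph{corner flow} is a function $z(w)$, holomorphic with $z'\ne0$ in a
neighbourhood of $\{0<|w|\le r,\ \im w\le0\}$ for some $r>0$, such that:
\begin{enumerate}
\item Bernoulli's condition $-2g\,|z'|^2\im z=1$ holds for real $w\neq0$;
\item in the half-disc, $\arg z'$ is bounded and $z\to0$ as $w\to0$;
\item $\arg z'(w)\to\mp\pi/6$ as $w\to0^{\pm}$ along the real axis.
\end{enumerate}
For small $w>0$ the point $z(w)$ describes the graph of an analytic function
$y=\eta(x)$, $0<x<x_0$, which we call the \emph{profile}.
\end{definition}

The waves of extreme form, periodic or solitary, are corner flows at each
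crest: property (3) is the theorem of \cite{AFT,Plotnikov}, and analyticity
across the rest of the surface is Lewy's theorem \cite{Lewy}. The flow of
Stokes is
\[
z_S(w)=-i\,c_0\,(iw)^{2/3},\qquad c_0=(9/4g)^{1/3}.
\]

Let $z$ be a corner flow and $\chi=\log(z'/z_S')$. Differentiating (1) gives
$(|z'|^{-3})'=-3g\sin\arg z'$ on the real axis. Hence
$|z'|^{-3}\sim\frac32g|w|=|z_S'|^{-3}$, and the boundary values of $\chi$ tend
to $0$ at the origin. As $\im\chi$ is bounded, $\chi$ belongs to the Hardy class
$H^2$ of the half-disc and is the Poisson integral of its boundary values.
Thus $\chi\to0$ in the closed half-disc, and $z/z_S\to1$ by integration.

Set $iw=e^{-s}$ with $s=\sigma+i\tau$, so that the half-disc becomes a half-strip
$|\tau|\le\pi/2$. On functions of $s$, a prime means $d/ds$, and we write
\[
Df=f-\tfrac32f',\qquad f_\pm(s)=f(s\pm i\pi/2),\qquad
f^*(s)=\overline{f(\bar s)}.
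\]
Define $\varphi$ by $z=z_S\,(1+\varphi)$. Then $e^\chi=1+D\varphi$, and
$\varphi,\varphi'\to0$ as $\sigma\to\infty$. Put
\[
\omega=e^{i\pi/3},\qquad b=1+\bar\omega,\qquad\text{so that}\qquad
\omega+\bar\omega=1,\quad \bar b=\omega b.
\]
Bernoulli's condition on $\tau=\pm\pi/2$ reads
\begin{equation}\label{eq:bernoulli}
|1+D\varphi|^2\,\bigl(1+2\re(\omega^{\mp1}\varphi)\bigr)=1.
\end{equation}
Equivalently, the pair $(f,h)=(\varphi,\varphi^*)$ satisfies, for real $s$,
\begin{equation}\label{eq:system}
E(f,h)=E(h,f)=0,
\end{equation}
where
\[
E(f,h)=(1+Df_+)(1+Dh_-)(1+\bar\omega f_++\omega h_-)-1.
\]
The sum and the difference of these two equations have the form
\begin{equation}\label{eq:split}
\LL_\pm(f\pm h)=N_\pm(f,h),\qquad
\LL_\pm u=(D+\bar\omega)u_+\pm(D+\omega)u_-,
\end{equation}
where $N_\pm$ collects the terms of degrees two and three. Throughout the paper
$\nu$ stands for $3\mu/2$. We have $\LL_\pm e^{-\mu s}=\Delta_\pm(\mu)e^{-\mu s}$
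with
\[
\Delta_\pm(\mu)=(\nu+b)\,e^{-i\pi\mu/2}\pm(\nu+\bar b)\,e^{i\pi\mu/2}.
\]
The operator $\LL_\pm$ maps $\C[s]e^{-\mu s}$ onto itself. It is injective
there if $\Delta_\pm(\mu)\neq0$, and its kernel is $\C e^{-\mu s}$ if $\mu$ is a
simple zero.

A \emph{Grant exponent} is a zero of $\Delta_+\Delta_-$ with $\re\mu\ge0$. In
this half-plane, $\Delta_\pm(\mu)=0$ is equivalent to
\begin{equation}\label{eq:q}
q(\nu)=\pm e^{i\pi\mu},\qquad\text{where}\quad
q(\nu)=-\frac{\nu+b}{\nu+\bar b}.
\end{equation}
The upper sign gives \eqref{eq:grant}; the lower one accounts for
non-symmetric flows.

\begin{lemma}\label{le:exponents}
The following statements hold.
\begin{enumerate}
\item The Grant exponents are real, positive, simple zeros of
$\Delta_+\Delta_-$.
\item They are transcendental.
\item The ratio of two different Grant exponents is irrational.
\item A finite-dimensional $\Q$-subspace of $\R$ contains only finitely many of
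them.
\end{enumerate}
\end{lemma}

Part (2) goes back to \cite{Grant,AF}. Part (4) is a special case of a theorem
of Mantova and Zannier \cite{Mantova}, for which we give a direct proof.

\begin{proof}
(1) Let $a=1/\sqrt3$, so that $\nu+\bar b=\frac32(\mu+1+ia)$. If $\mu=u+iv$ is a
Grant exponent, taking absolute values in \eqref{eq:q} gives
\[
\pi|v|=\frac12\log\frac{(u+1)^2+(|v|+a)^2}{(u+1)^2+(|v|-a)^2}\le2a|v|,
\]
whence $v=0$. For $\mu\ge0$ the functions $\Delta_+$ and $\Delta_-$ equal
$\cos\alpha$ and $\sin\alpha$ up to non-vanishing factors, where
$\alpha(\mu)=\pi\mu/2+\arctan\frac{a}{\mu+1}$. Now $\alpha(0)=\pi/6$ and
$\alpha'\geq\pi/2-a>0$.

(2) If $\mu$ is algebraic then so is $e^{i\pi\mu}$, by \eqref{eq:q}, and $\mu$ is
rational by the Gelfond--Schneider theorem. Then $q(\nu)$ is a root of unity in
$\Q(\omega)$, hence a sixth root of unity. But the argument of $-q(\nu)$ is
$-2\arctan\frac{a}{\mu+1}$, which lies in $(-\pi/3,0)$.

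(3) Let $\mu$ and $m\mu/n$ be Grant exponents, with $m,n$ positive integers.
Then $q(m\nu/n)^{2n}=q(\nu)^{2m}$. By (2) this is an identity of rational
functions of $\nu$, and comparing zeros gives $m=n$.

(4) Let $\mu_1,\ldots,\mu_k$ be a maximal linearly independent family of Grant
exponents in the subspace. Regard $\overline\Q(\mu_1,\ldots,\mu_k)$ as the
function field of a normal projective variety over $\overline\Q$. Let $\mu$ be
any Grant exponent in the subspace. As $\nu$ is a rational combination of the
$\nu_j$, its polar divisor ranges over a finite set. By \eqref{eq:q}, some power
of $q(\nu)$ is a product of powers of the $q(\nu_j)$, so the divisor of $q(\nu)$
is supported on a fixed finite set of prime divisors. Its positive and negative
parts are the zero divisors of $\nu+b$ and $\nu+\bar b$, and these have the same
degree as the polar divisor of $\nu$. Hence there are finitely many
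possibilities for the divisors of $\nu+b$ and $\nu+\bar b$.

If $\mu$ and $\tilde\mu$ give the same two divisors, then
$\tilde\nu+b=c\,(\nu+b)$ and $\tilde\nu+\bar b=c'(\nu+\bar b)$ with
$c,c'\in\overline\Q$. By (2), $c=c'$. Thus $(c-1)(b-\bar b)=0$, and
$\tilde\mu=\mu$.
\end{proof}

We denote by $\Omega$ the field of formal series
$f=\sum_{\mu\in\R}p_\mu(s)e^{-\mu s}$, with $p_\mu\in\C(s)$, whose support
$\supp f=\{\mu:p_\mu\ne0\}$ has finitely many elements below any bound. The
\emph{order} of $f\neq0$ is the minimum of its support. The operations $f'$,
$f_\pm$ and $f^*$ are defined termwise. A function has the \emph{expansion} $f$
if, for every $M$, it differs from $\sum_{\mu\le M}p_\mu e^{-\mu s}$ by
$O(e^{-M\sigma})$ as $\sigma\to\infty$.

\section{Corner Flows and Differential Equations}\label{sec:main}

\begin{theorem}\label{th:main}
Let $z\ne z_S$ be a corner flow with profile $\eta$. Then there is no non-zero
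polynomial $P$, with coefficients convergent Puiseux series in $x$, such that
\[
P\bigl(\eta(x),\eta'(x),\ldots,\eta^{(n)}(x)\bigr)=0
\quad\text{for all small }x>0.
\]
\end{theorem}

\begin{corollary}\label{co:wave}
The profile of a periodic wave of extreme form, on water of finite or infinite
depth, is not differentially algebraic on any interval. The same holds for a
solitary wave of extreme form.
\end{corollary}
\begin{proof}
An equation with polynomial coefficients which holds on an interval persists,
by analyticity, up to a corner. After a reflection, the interval lies to the
right of that corner. By Theorem~\ref{th:main}, $z=z_S$ near the corner, hence
in the whole fluid. But $z_S$ is neither periodic nor solitary.
\end{proof}

\begin{corollary}\label{co:param}
No arc of the surface of such a wave has a parametrization $(x(t),y(t))$ by
differentially algebraic analytic functions. In particular, the conformal map
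$z(w)$ is not differentially algebraic.
\end{corollary}
\begin{proof}
The field generated over $\C$ by $x(t)$, $y(t)$ and their derivatives would have
finite transcendence degree. It is stable under $x'(t)^{-1}d/dt$, so it contains
all the derivatives of the profile. For the last statement, take the real and
imaginary parts of $z$ on the real axis.
\end{proof}

The proof of Theorem~\ref{th:main} rests on two results. The first is analytic.

\begin{proposition}\label{pr:expansion}
For every corner flow, $\varphi$ has an expansion $\hat\varphi\in\Omega$ with
positive exponents and coefficients in $\C[s]$. It holds uniformly for
$|\tau|\le\pi/2$ and can be differentiated termwise. If $\hat\varphi=0$, then
$z=z_S$.
\end{proposition}

The second concerns the solutions of \eqref{eq:system} generated by a single
exponent. Let $\nu\in\C$ be transcendental and $q=q(\nu)$. Consider the equation
\begin{equation}\label{eq:Phi}
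\Psi(t)\,\Psi(qt)\,\bigl(\bar\omega\,\Phi(t)+\omega\,\Phi(qt)\bigr)=1,
\qquad \Psi=\Phi+\nu\,t\,\frac{d\Phi}{dt},
\end{equation}
for a power series $\Phi=1+\sum_{n\ge1}a_nt^n$. The coefficient of $t^n$ gives
\begin{equation}\label{eq:rec}
L_n\,a_n=R_n(a_1,\ldots,a_{n-1}),\qquad L_n=(n\nu+b)+q^n(n\nu+\bar b),
\end{equation}
where $R_n$ is a polynomial with coefficients in $\Z[\omega,\nu,q]$. We have
$L_1=R_1=0$. For $n\ge2$, $L_n$ is a non-zero rational function of $\nu$, since
its value at $\nu=-b$ is $(1-n)b$. Thus there is a unique solution with $a_1=1$,
and from now on $\Phi$ denotes that solution.

\begin{theorem}\label{th:Phi}
For every transcendental $\nu$, the series $\Phi$ is not differentially
algebraic over $\C$.
\end{theorem}

We now deduce Theorem~\ref{th:main}. Parametrize the profile by $w=e^{-s}$ with
$s$ real, and define real functions $\xi$ and $H$ by
\begin{equation}\label{eq:xiH}
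x=c_0e^{-2s/3}\xi,\qquad \eta=xH,\qquad\text{so that}\qquad
\xi\,(1+iH)=e^{-i\pi/6}(1+\varphi_-).
\end{equation}
The operator $\vartheta=x\,d/dx$ and Bernoulli's condition become
\begin{equation}\label{eq:theta}
\vartheta=-\frac{3\xi}{2D\xi}\,\frac{d}{ds},\qquad
-2H\bigl(1+(H+\vartheta H)^2\bigr)\,\xi\,(D\xi)^2=1.
\end{equation}

\begin{lemma}\label{le:transfer}
Let $\xi,H\in\Omega$ and $\vartheta$ satisfy \eqref{eq:theta}. Let $F_0$ be a
subfield of $\Omega$ which contains $\C$ and $H$ and is stable under
$\vartheta$. Then $F=F_0(\xi,D\xi)$ is stable under $d/ds$ and has transcendence
degree at most one over $F_0$.
\end{lemma}
\begin{proof}
By the first identity $d/ds$ maps $F_0$ into $F$, and clearly $\xi'\in F$. By the
second, $(D\xi)^2\in F_0(\xi)$. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that $P$ exists. Rewriting it in terms of $H$ and $\vartheta$, and
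dividing by a power of $x$, we get
\begin{equation}\label{eq:Q}
Q(H,\vartheta H,\ldots,\vartheta^nH)=0,\qquad
Q\in\C[[x^{1/N}]][y_0,\ldots,y_n],\quad Q_0:=Q|_{x=0}\neq0.
\end{equation}
By Proposition~\ref{pr:expansion} we may replace $\varphi$, $\xi$, $H$ and $x$ by
their expansions, for which we keep the same letters. Then $\varphi\ne0$, the
constant term of $\xi$ is $\sqrt3/2$, and \eqref{eq:system}, \eqref{eq:xiH},
\eqref{eq:theta} and \eqref{eq:Q} hold in $\Omega$.

\smallskip\noindent\emph{The rational rank is finite.}
Let $k=\C((x^{1/N}))\subset\Omega$ and $F_0=k(H,\vartheta H,\ldots)$. By
\eqref{eq:Q} and Lemma~\ref{le:transfer}, $\varphi_-$ lies in a field $F$ which
is stable under $d/ds$ and has transcendence degree at most $n+1$ over $k$. The
orders of the elements of $k$ are rational. Hence elements of $F$ whose orders
are linearly independent modulo $\Q$ are algebraically independent over $k$.

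Every $\lambda\in\supp\varphi=\supp\varphi_-$ is the order of an element of $F$.
Indeed, apply to $\varphi_-$ a high power of $d/ds+\mu$ for each of the finitely
many $\mu<\lambda$ in its support. Therefore $\supp\varphi$ spans a
finite-dimensional $\Q$-vector space.

\smallskip\noindent\emph{Restriction to an edge.}
Call an element of $\supp\varphi$ \emph{primitive} if it is not a sum of smaller
elements of $\supp\varphi$. The terms $N_\pm$ in \eqref{eq:split} do not
contribute at a primitive exponent, so it is a Grant exponent. By
Lemma~\ref{le:exponents}(4) there are finitely many primitive exponents, and
there is at least one. Let $\Sigma$ be the monoid generated by them and by
$\kappa=2/(3N)$. Let $\mathcal R\subset\Omega$ be the ring of series with
coefficients in $\C[s]$ and support in $\Sigma$. It contains $\varphi$,
$\varphi^*$, $\xi^{\pm1}$, $(D\xi)^{\pm1}$, $H$ and $\C[[x^{1/N}]]$.

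In the $\Q$-vector space $\R$, the monoid $\Sigma$ spans a polyhedral cone. It
contains no line, as its non-zero elements are positive numbers, so it is
generated by its edges. Grant exponents are irrational, so some edge differs
from $\Q_{\ge0}\kappa$. That edge contains a primitive exponent $\mu$, and by
Lemma~\ref{le:exponents}(3) it contains no other generator of $\Sigma$.

If a sum of elements of $\Sigma$ lies on the edge, then so does each summand.
Hence $\Sigma$ meets the edge in $\Z_{\ge0}\mu$, and
\[
\Pi\Bigl(\sum_{\lambda\in\Sigma}p_\lambda e^{-\lambda s}\Bigr)
=\sum_{j\ge0}p_{j\mu}\,e^{-j\mu s}
\]
is a ring homomorphism of $\mathcal R$. It commutes with $d/ds$ and with the
shifts, and it kills the multiples of $e^{-\kappa s}$, among them those of
$x^{1/N}$.

Thus $\Pi\xi$ and $\Pi H$ satisfy \eqref{eq:theta}, for the corresponding
operator $\vartheta_0$, and \eqref{eq:Q} gives
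$Q_0(\Pi H,\ldots,\vartheta_0^n\Pi H)=0$. Apply Lemma~\ref{le:transfer} to
$\C(\Pi H,\vartheta_0\Pi H,\ldots)$ and use \eqref{eq:xiH}. We conclude that
$\Pi\varphi_-$ is differentially algebraic over $\C$.

\smallskip\noindent\emph{Identification of the series.}
Let $p\,e^{-\mu s}$, with $p\ne0$, be the first term of $\Pi\varphi$. There is
one sign $\varepsilon$ with $\Delta_\varepsilon(\mu)=0$, and the zero is simple.
By \eqref{eq:split}, $p$ is a constant and $\bar p=\varepsilon p$. The number
$\nu=3\mu/2$ is transcendental, and $q=\varepsilon e^{i\pi\mu}$ by \eqref{eq:q}.
Put
\[
f=\Phi(p\,e^{-\mu s})-1,\qquad h=\Phi(\varepsilon p\,e^{-\mu s})-1,\qquad
t=p\,e^{-\mu(s+i\pi/2)}.
\]
Then $E(f,h)=0$ is equation \eqref{eq:Phi} at $t$, and $E(h,f)=0$ is the same
equation at $\varepsilon t$. So $(f,h)$ and $(\Pi\varphi,\Pi\varphi^*)$ solve
\eqref{eq:system}, have support in $\Z_{>0}\mu$, and have the same first terms.
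For $j\ge2$ the number $j\mu$ is not a Grant exponent, by
Lemma~\ref{le:exponents}(3). By induction on $j$ in \eqref{eq:split}, the two
solutions coincide. Hence $\Phi$ is differentially algebraic, contradicting
Theorem~\ref{th:Phi}.
\end{proof}

\section{The Series with a Single Exponent}\label{sec:Phi}

In this section we prove Theorem~\ref{th:Phi}. Since
\[
\nu=-b\,\frac{1+\omega q}{1+q},
\]
the number $q$ is transcendental. We treat it as an indeterminate, so that the
$a_n$ belong to $K=\Q(\omega)(q)$. A differential equation restricts their
poles as follows; the argument is that of Hurwitz \cite{Hurwitz}.

\begin{lemma}\label{le:hurwitz}
If $\Phi$ is differentially algebraic over $\C$, there is a non-zero polynomial
$S$ in two variables over $\Q(\omega)$ such that, for all large $n$,
\[
S(n,q)\,a_n\in\Q(\omega)[q,a_1,\ldots,a_{n-1}].
\]
\end{lemma}
\begin{proof}
Let $\theta=t\,d/dt$. The series $\theta^j\Phi$ are algebraically dependent over
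$\C$, hence over $K$, because their coefficients lie in $K$. Choose a non-zero
$P\in\Q(\omega)[q][y_0,\ldots,y_m]$, of minimal total degree in the $y_j$, with
$P(\Phi,\ldots,\theta^m\Phi)=0$. By minimality, the series obtained by evaluating
the $\partial P/\partial y_j$ at $\Phi$ are not all zero. Let $\lambda$ be the
least of their orders in $t$, and let $d_j\in K$ be their coefficients of
$t^\lambda$.

For $n>\lambda$, expand $P$ by Taylor's formula at
$1+a_1t+\cdots+a_{n-1}t^{n-1}$. The non-linear terms have order at least $2n$, so
the coefficient of $t^{n+\lambda}$ gives
\[
a_n\sum_jd_jn^j\in\Q(\omega)[q,a_1,\ldots,a_{n-1}].
\]
It remains to clear the denominators of the $d_j$.
\end{proof}

On the other hand, the poles are among the zeros of the $L_n$, and
\begin{equation}\label{eq:Ln}
\frac{1+q}{b}\,L_n=\Lambda(n,q)+q^n\bigl(\Lambda(n,q)-\bar\omega\,(1+q)\bigr),
\qquad \Lambda(n,q)=1-n+(1-n\omega)\,q.
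\end{equation}
The difficulty is to show that these zeros are not cancelled by the right hand
side of \eqref{eq:rec}. We do so near $q=0$, where the equation can be solved.

\begin{lemma}\label{le:qzero}
Each $a_n$ is regular at $q=0$, and
\[
a_n(0)=\frac1n\binom{-n\bar\omega}{n-1}\Bigl(\frac{\bar\omega}{b}\Bigr)^{n-1}.
\]
\end{lemma}
\begin{proof}
Regularity follows from \eqref{eq:rec}, as $L_n(0)=(1-n)b$. Let
$u=\sum_{n\ge1}a_n(0)t^n$. At $q=0$ we have $\nu=-b$, and \eqref{eq:Phi} becomes
$(1+u-b\,\theta u)(1+\bar\omega u)=1$. With $c=\bar\omega/b$, this is
\[
\frac{dt}{t}=\frac{du}{u}+\bar\omega\,\frac{c\,du}{1+cu}.
\]
Hence $t=u\,(1+cu)^{\bar\omega}$, and Lagrange's inversion formula applies.
\end{proof}

\begin{lemma}\label{le:pole}
Let $p\equiv2\pmod3$ be a prime and $n=p+1$. There is $q_p\in p\,\Z_p[\omega]$
which is a pole of $a_n$ but not of $a_1,\ldots,a_{n-1}$, and which satisfies
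\[
\Lambda(n,q_p)\neq0,\qquad\Lambda(n,q_p)\equiv0\pmod{p^n}.
\]
\end{lemma}
\begin{proof}
The prime $p$ is inert in $\Z[\omega]$. Let $\mathcal O$ be the localization of
$\Z[\omega][q]$ at the maximal ideal $(p,q)$. It contains $\nu$, and $b$ is a unit
because $b\bar b=3$. For $2\le j\le p$, the element $L_j$ is a unit of
$\mathcal O$, since $L_j(0)=(1-j)b$. By \eqref{eq:rec}, the elements
$a_1,\ldots,a_{n-1}$ and $L_na_n$ belong to $\mathcal O$.

The residue of $-n\bar\omega$ modulo $p$ is not in $\mathbb F_p$. So the numerator
of $\binom{-n\bar\omega}{p}$ is prime to $p$, and $a_n(0)$ has $p$-adic valuation
$-1$ by Lemma~\ref{le:qzero}. As $L_n(0)=-pb$, the element $L_na_n$ is a unit of
$\mathcal O$.

The polynomial \eqref{eq:Ln} has constant term $-p$, and its linear coefficient
$1-n\omega\equiv\bar\omega$ is a unit. By Hensel's lemma it has a root
$q_p\neq0$ in $p\,\Z_p[\omega]$. Elements of $\mathcal O$ are regular at $q_p$ and
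units do not vanish there. This proves the statement on poles.

By \eqref{eq:Ln}, $\Lambda(n,q_p)$ is divisible by $q_p^n$. If it were zero, we
would get $q_p^n(1+q_p)=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Phi}]
Assume that $\Phi$ is differentially algebraic, and take $S$ as in
Lemma~\ref{le:hurwitz}. The polynomial $\Lambda$ is irreducible. Multiplying $S$
by an integer, write $S=\Lambda^eS_1$, where $S_1$ has coefficients in
$\Z[\omega]$ and is not divisible by $\Lambda$. If $d$ is the degree of $S_1$ in
$q$, then
\[
W(n)=(1-n\omega)^d\,S_1\Bigl(n,\frac{n-1}{1-n\omega}\Bigr)
\]
is a non-zero polynomial in $n$ with coefficients in $\Z[\omega]$.

Let $p\equiv2\pmod 3$ be a large prime and $n=p+1$. Lemmas~\ref{le:hurwitz}
and~\ref{le:pole} give $S(n,q_p)=0$, hence $S_1(n,q_p)=0$. Lemma~\ref{le:pole}
also gives $q_p\equiv(n-1)/(1-n\omega)$ modulo $p^n$. Therefore $p^{p+1}$ divides
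$W(p+1)$ in $\Z[\omega]$.

Non-zero elements of $\Z[\omega]$ have absolute value at least one, and
$W(p+1)$ grows polynomially. So $W(p+1)=0$ for all large such $p$. There are
infinitely many of them, which contradicts $W\neq0$.
\end{proof}

\section{The Expansion at the Crest}\label{sec:expansion}

It remains to prove Proposition~\ref{pr:expansion}. The tools are classical:
continuation across the surface by a differential equation, as in Lewy
\cite{Lewy}, and the transform method of Kondrat'ev \cite{Kondratiev}. We give
the details because we assume neither symmetry nor the hypothesis of \cite{AF}.
We may suppose that $\varphi\neq0$. A \emph{sector} will mean a set
$|\arg(s-R)|\le\gamma$, with $R$ real and $0<\gamma<\pi/2$.

\subsection{Continuation and decay}

\begin{lemma}\label{le:decay}
The function $\varphi$ extends holomorphically to a sector, where it is
$O(e^{-\delta\sigma})$ for some $\delta>0$.
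\end{lemma}
\begin{proof}
Let $m(u)$ be the supremum of $|\varphi|+|\varphi'|$ for $\sigma\ge u$,
$|\tau|\le\pi/2$. It is positive and tends to zero. The equation $E(f,h)=0$ can
be written as
\[
\tfrac32f_+'=1+f_+-\frac{1}{(1+Dh_-)(1+\bar\omega f_++\omega h_-)}.
\]
The right hand side is analytic in $(f_+,h_-,h_-')$ near the origin and vanishes
there. Integrate this equation upwards along vertical segments of length $\pi$,
for $(f,h)=(\varphi,\varphi^*)$ and $(\varphi^*,\varphi)$. This continues
$\varphi$ by a distance $\pi$ in both vertical directions, and the step can be
repeated. By Gronwall's inequality there are $C>1$ and $\epsilon_0>0$ such that,
whenever $C^jm(u)\le\epsilon_0$, the function $\varphi$ is holomorphic with
\begin{equation}\label{eq:widen}
|\varphi|+|\varphi'|\le C^jm(u)\quad\text{for }\sigma>u,\quad
|\tau|\le(j+\tfrac12)\pi.
\end{equation}

We claim that there is $T>0$ with $m(u+T)\le m(u)/2$ for all large $u$.
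Otherwise there are $u_n\to\infty$ and points $s_n$ of the half-strip such that
$\re s_n\ge u_n+n$ and $|\varphi(s_n)|+|\varphi'(s_n)|>m(u_n)/2$. By
\eqref{eq:widen}, a subsequence of $\varphi(s+\re s_n)/m(u_n)$ converges locally
uniformly to a non-zero bounded holomorphic function $f$ on the whole strip
$|\tau|<3\pi/2$.

By \eqref{eq:split}, $\LL_\pm(f\pm f^*)=0$. The symbols $\Delta_\pm$ have no zeros
on the imaginary axis, so the Fourier transforms of $f\pm f^*$ vanish as
distributions. Thus $f=0$, a contradiction.

Hence $m(u)=O(e^{-2\delta u})$ for some $\delta>0$. The lemma follows from
\eqref{eq:widen}, taking the largest $j$ with $C^j\le e^{\delta u}$.
\end{proof}

\subsection{Existence of the expansion}
By an \emph{exponential polynomial} we mean a finite sum
$\sum p_\mu(s)e^{-\mu s}$ with $\mu>0$ and $p_\mu\in\C[s]$.

\begin{lemma}\label{le:linear}
Let $v$ be holomorphic and exponentially decreasing in a sector. Assume that,
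for one of the two signs, $\LL_\pm v=O(e^{-M\sigma})$ on the real axis. For each
$M'\in(0,M)$ there is an exponential polynomial $v_0$ such that
$v-v_0=O(e^{-M'\sigma})$, uniformly for bounded $\tau$.
\end{lemma}
\begin{proof}
Take $R$ large. Subtracting a multiple of $e^{-Ms}$, we may assume $v(R)=0$. The
function $V(\mu)=\int_R^\infty v(s)e^{\mu s}ds$ is holomorphic in a neighbourhood
of $\re\mu\le0$. By Cauchy's theorem and integration by parts,
\[
\Delta_\pm(\mu)V(\mu)-\int_R^\infty(\LL_\pm v)(s)\,e^{\mu s}ds
\]
is entire. So $V$ is meromorphic for $\re\mu<M$. Its poles there are Grant
exponents, hence real and finite in number.

Rotate the ray of integration by a small fixed angle, of the sign of $\im\mu$,
and integrate by parts twice. This gives $V(\mu)=O(|\mu|^{-2})$ as
$|\im\mu|\to\infty$ in $0\le\re\mu<M$. Increasing $M'$ slightly, we may assume
that it is not a pole. In the inversion formula
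\[
v(\sigma)=\frac1{2\pi i}\int_{\re\mu=0}V(\mu)\,e^{-\mu\sigma}d\mu,\qquad\sigma>R,
\]
move the line to $\re\mu=M'$. The residues form an exponential polynomial $v_0$,
and $v-v_0=O(e^{-M'\sigma})$ on the real axis.

Finally, $v-v_0$ is bounded in a sector $|\arg(s-R)|\le\gamma$. The functions
\[
(v-v_0)\exp\bigl(M'(1\pm i\cot\gamma)s\bigr)
\]
are bounded on the sides of its upper and lower halves, respectively. By the
Phragm\'en--Lindel\"of principle they are bounded inside, which gives the
estimate for bounded $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:expansion}]
Suppose that $\varphi=\varphi_M+O(e^{-M\sigma})$, uniformly for bounded $\tau$,
where $M\ge\delta$ and $\varphi_M$ is an exponential polynomial. By
Lemma~\ref{le:decay} this holds for $M=\delta$ with $\varphi_M=0$. By Cauchy's
inequalities the estimate can be differentiated. Therefore
\[
N_\pm(\varphi,\varphi^*)=N_\pm(\varphi_M,\varphi_M^*)+O(e^{-(M+\delta)\sigma}).
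\]
For each sign, choose an exponential polynomial $u$ with
$\LL_\pm u=N_\pm(\varphi_M,\varphi_M^*)$, and apply Lemma~\ref{le:linear} to
$\varphi\pm\varphi^*-u$. We obtain the same statement with $M+\delta/2$ in place of
$M$. By induction the expansion exists and can be differentiated termwise.

Assume now that $\hat\varphi=0$. Then $\chi$ and $\chi'$ decrease faster than any
exponential. On $\tau=\pm\pi/2$, equation \eqref{eq:bernoulli} says that
$e^{-2\re\chi}=1+2\re(\omega^{\mp1}\varphi)$. Differentiating, and using
$\varphi'=\frac23(1+\varphi-e^\chi)$, we get
\[
-e^{-2\re\chi}\re\chi'
=\tfrac13(e^{-2\re\chi}-1)+\tfrac23\re\bigl(\omega^{\mp1}(1-e^\chi)\bigr).
\]
Hence $|\re\chi'|\le C|\chi|$ on both lines for $\sigma\ge R$, with suitable $C$
and $R$.

Take $M\in\frac12+2\Z_{>0}$, so that $e^{\pm i\pi M}=\pm i$. Cauchy's theorem for
$e^{2Ms}\chi'(s)^2$ on the half-strip gives
\[
\int_R^\infty e^{2M\sigma}\bigl((\chi_+')^2+(\chi_-')^2\bigr)d\sigma=O(e^{2MR}),
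\]
with a constant independent of $M$. Let
$I=\int_R^\infty e^{2M\sigma}(|\chi_+'|^2+|\chi_-'|^2)\,d\sigma$. Since
$|\zeta|^2=2(\re\zeta)^2-\re(\zeta^2)$,
\[
I\le2C^2\int_R^\infty e^{2M\sigma}(|\chi_+|^2+|\chi_-|^2)\,d\sigma+O(e^{2MR})
\le\frac{2C^2}{M^2}\,I+O(e^{2MR}).
\]
The last step is Minkowski's inequality applied to
$\chi_\pm(\sigma)=-\int_0^\infty\chi_\pm'(\sigma+u)\,du$. Thus $I=O(e^{2MR})$ as
$M\to\infty$, which forces $\chi_\pm'=0$ for $\sigma>R$. Hence $\chi=0$ and
$z=z_S$.
\end{proof}

\section{Examples}\label{sec:examples}

The first three Grant exponents are approximately $0.803$, $1.874$ and $2.907$.
The first and the third are the roots $\beta_1$ and $\beta_2$ of
\eqref{eq:grant}, and the second is a zero of $\Delta_-$. For each of them,
\eqref{eq:rec} gives
\[
\Phi(t)=1+t+\frac{(1+\nu)^2(1+q+q^2)}{(2\nu+b)+q^2(2\nu+\bar b)}\,t^2+\cdots.
\]
At $q=0$ the last coefficient equals $-\bar\omega^2/b$, in agreement with
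Lemma~\ref{le:qzero}.

The transcendence of $\nu$ cannot be dropped from Theorem~\ref{th:Phi}. For
$\nu=-3/2$ we have $q=1$, and \eqref{eq:Phi} has the algebraic solution
\[
\Phi=(1+\tfrac32t)^{2/3},\qquad\Psi=(1+\tfrac32t)^{-1/3}.
\]
For $\nu=-b$, the proof of Lemma~\ref{le:qzero} shows that $\Phi$ satisfies an
equation of first order. Lemma~\ref{le:exponents}(2) is what keeps such values
from occurring at a crest.

Finally, Theorem~\ref{th:main} needs both sides of the corner to be free. Take
$\eta(x)=-x/\sqrt3+x^2$ and define
\[
w=\int_0^x\sqrt{-2g\,\eta\,(1+\eta'^2)}\,dx .
\]
Then $z=x+i\eta(x)$ is a convergent power series in $w^{2/3}$ with leading term
$z_S$. It has all the properties of a corner flow except Bernoulli's condition
for $w<0$, and its profile is a parabola.

\end{document}
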